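\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Decay Rate of the Velocity Spectrum of Classical Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time correlation functions of liquids are commonly studied through their Taylor expansion in time. We prove that for the velocity autocorrelation of the Lennard-Jones fluid this expansion has zero radius of convergence, and that the spectrum has a stretched exponential tail with exponent exactly $12/19$. For a class of bounded analytic potentials we also find the constant in the exponent, which equals the Landau--Teller value for an isolated binary collision. Both results hold in the thermodynamic limit at every temperature and activity. The proof combines a factorial bound for sums over rooted trees with two ways of isolating a single collision.
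\end{abstract}

\maketitle

\section{Introduction}

The velocity autocorrelation $Z(t)$ of a particle in a fluid at equilibrium is a basic object of liquid state theory. We study its spectral measure $\sigma$ and its frequency moments $M_n$, defined by
\[
Z(t)=\int_{\R}e^{i\nu t}\sigma(\dd\nu),\qquad M_n=\int_{\R}\nu^{2n}\sigma(\dd\nu).
\]
The short-time expansion
\begin{equation}\label{eq:taylor}
Z(t)\sim\sum_{n\ge0}(-1)^nM_n\frac{t^{2n}}{(2n)!}
\end{equation}
and the associated continued fraction have been in use since the 1960s \cite{NR,Mori}. Whether \eqref{eq:taylor} converges depends on the decay of $\sigma$ at high frequency. This decay is also of independent interest. Indeed $\nu^2\sigma(\dd\nu)$ is the spectrum of the force on a particle, and in linear response the spectrum of the force gives the relaxation rate of a fast molecular vibration.

For local observables of lattice systems with bounded spins, one has $M_n\le C^n(2n)!$, so the expansion converges for small $t$ and the spectrum decays exponentially \cite{ADH,Parker}. An exponential law has also been used to extrapolate simulated spectra of liquids (see \cite{RGN}). But velocities in a fluid are unbounded, and an argument going back to Jeans and to Landau and Teller \cite{LT} predicts something else. Suppose that the potential is analytic in a strip of width $\rho$. A fast collision with relative speed $v$ contributes about $e^{-2\rho\omega/v}$ at frequency $\omega$. For unit masses at inverse temperature $\beta$ it has weight $e^{-\beta v^2/4}$. Optimising over $v$ gives
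\begin{equation}\label{eq:LT}
\exp\Big(-3\big(\beta\rho^2\omega^2/4\big)^{1/3}\Big).
\end{equation}
Teubner \cite{Teubner} derived stretched exponentials for dilute gases, including those with inverse power potentials, from the asymptotics of the two-body problem. Benettin, Carati and Gallavotti \cite{BCG} justified the Jeans--Landau--Teller approximation rigorously for a single collision.

In a dense fluid no collision is isolated. Whether binary collisions still govern high frequencies has been debated at least since Zwanzig \cite{Zwanzig}; see \cite{LS} for approximate and numerical evidence. Rigorous upper bounds for iterated Poisson brackets, uniform in the number of particles, were obtained for chains at low temperature by Carati and Maiocchi \cite{CM} and Maiocchi \cite{Maiocchi}. As far as we know, neither the divergence of \eqref{eq:taylor} nor the decay rate of $\sigma$ has been proved for the fluids below at any positive density.

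\begin{defn}
An even function $\phi_0$ on $\R^d$ is called

1. a \emph{hard potential with exponent $s$} if
\[
\phi_0(q)=A_0|q|^{-s}+\sum_{l=1}^{l_0}A_l|q|^{-s_l},\qquad A_0>0,\quad A_l\in\R,\quad d<s_l<s,\quad s>d;
\]

2. a \emph{soft potential with width $\rho$} if $\phi_0\ge0$, it extends holomorphically to $|\mathrm{Im}\,q|<\rho$, it decays exponentially in $|\mathrm{Re}\,q|$ uniformly on each smaller tube, and
\begin{equation}\label{eq:width}
\lim_{n\to\infty,\ n\ \mathrm{even}}\big(|\partial_1^n\phi_0(0)|/n!\big)^{1/n}=1/\rho .
\end{equation}
\end{defn}

\begin{example}
The Lennard-Jones potential $4(|q|^{-12}-|q|^{-6})$ on $\R^3$ is hard with $s=12$. The exponential repulsion $A/\cosh(|q|/\ell)$, $A>0$, is soft with $\rho=\pi\ell/2$. To see this, note that $w=\sqrt{q\cdot q}$ satisfies $|\mathrm{Im}\,w|\le|\mathrm{Im}\,q|$ and $(\mathrm{Re}\,w)^2\ge|\mathrm{Re}\,q|^2-|\mathrm{Im}\,q|^2$. The simple poles at $w=\pm i\rho$ give \eqref{eq:width}.
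\end{example}

For an integer $L\ge10$ let $\Lambda=\R^d/L\mathbb{Z}^d$ and $\phi(q)=\sum_{l\in\mathbb{Z}^d}\phi_0(q+Ll)$. The particles move in $\Lambda$ under the Hamiltonian
\[
H=\sum_{i=1}^N\frac{|p_i|^2}{2}+U,\qquad U=\sum_{i<j}\phi(q_i-q_j).
\]
Let $\E$ denote the grand canonical expectation with inverse temperature $\beta>0$ and activity $z>0$, and define the measure $\sigma_L$, of mass $1/\beta$, by
\[
\int e^{i\nu t}\sigma_L(\dd\nu)=\frac{1}{\E N}\,\E\sum_{i=1}^Np_{i,1}(t)\,p_{i,1}(0).
\]
We will see that every moment of $\sigma_L$ is bounded uniformly in $L$. From now on $\sigma$ is any weak limit point of $\sigma_L$ as $L\to\infty$, so we need not exclude phase transitions. Let $b_n$ be the recurrence coefficients of the orthonormal polynomials of $\sigma$, also known as Lanczos coefficients. Our main results are the following.

\begin{thm}\label{thm:hard}
Let $\phi_0$ be hard with exponent $s$, and let $\gamma=\frac32+\frac1s$. For all $\beta,z>0$ there are $c,C>0$ such that, for all large $n$ and $\omega$,
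\begin{gather}
c^n\,n!^{2\gamma}\le M_n\le C^n\,n!^{2\gamma},\label{eq:moments}\\
\exp(-C\omega^{1/\gamma})\le\sigma(|\nu|>\omega)\le\exp(-c\,\omega^{1/\gamma}),\label{eq:tail}\\
c\,n^\gamma\le(b_1\cdots b_n)^{1/n}\le Cn^\gamma.\label{eq:lanczos}
\end{gather}
In particular, the series \eqref{eq:taylor} diverges for every $t\ne0$.
\end{thm}

\begin{thm}\label{thm:soft}
Let $\phi_0$ be soft with width $\rho$. For all $\beta,z>0$,
\[
\lim_{\omega\to\infty}\omega^{-2/3}\log\sigma(|\nu|>\omega)=-3\big(\beta\rho^2/4\big)^{1/3}.
\]
\end{thm}

Thus the binary collision formula \eqref{eq:LT} is exact to leading order in the exponent, however dense the fluid is.

\begin{rem}
For the Lennard-Jones fluid $\gamma=19/12$. Parker et al.\ \cite{Parker} showed that $b_n$ grows at most linearly for local quantum spin systems and conjectured that, above one dimension, linear growth is generic. By \eqref{eq:lanczos}, this does not extend to classical fluids.
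\end{rem}

\begin{rem}
We estimate the tail of $\sigma$, and do not claim that $\sigma$ has a density. For hard potentials we do not determine the best constants in \eqref{eq:tail}.
\end{rem}

\subsection{The strategy of proof}

Let $\LL$ be the derivative along the flow. Then $M_n$ is the mean square of $\LL^np_{i,1}$, a sum of terms involving up to about $n/2$ particles. For an upper bound we must count these terms without losing a power of $n!$, and for Theorem \ref{thm:soft} without losing even a factor $C^n$. For a lower bound we must rule out cancellation between the two-body terms and the others, although there is no small parameter. We proceed in three steps.
\begin{enumerate}
\item We expand $\LL^np_{i,1}$ over rooted trees and bound the total weight of the trees by $(n-1)!$ times a constant per edge.
\item For hard potentials, we bound each tree by a power of the local energy. We isolate one collision by projecting onto Hermite polynomials in the momenta.
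\item That projection loses an exponential factor. For soft potentials we replace it by analytic continuation in the relative speed of one pair.
\end{enumerate}

\section{Classical fluids: Notation and Terminology}

Constants $c,C>0$ may change from line to line. They may depend on $d,\beta,z,\phi_0$ and on auxiliary parameters, but not on $n$ or $L$. For $q\in\Lambda$, $|q|$ is the distance to $0$.

Let $\lambda$ be $z\,\dd q$ times the centred Gaussian probability measure of covariance $\beta^{-1}I$ in $p$. A configuration $\xi$ consists of $N$ particles $a_i=(q_i,p_i)$, and its law is proportional to $\sum_Ne^{-\beta U}\lambda^{\otimes N}/N!$. Given the positions, the momenta are independent Gaussians. Directly from the definition, for $G\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{i_1,\dots,i_k\\ \text{distinct}}}G(a_{i_1},\dots,a_{i_k};\xi)
=\int\E\Big[e^{-\beta(U(\xi\cup\mathbf a)-U(\xi))}G(\mathbf a;\xi\cup\mathbf a)\Big]\lambda^{\otimes k}(\dd\mathbf a).
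\end{equation}

Conservation of energy shows that the flow exists for all times. It preserves the Gibbs measure, so it acts unitarily on functions of $(\xi,i)$ with squared norm $\E\sum_i|\cdot|^2/\E N$. On smooth functions its generator is $\LL=\mathcal D+\mathcal V$, where
\[
\mathcal D=\sum_kp_k\cdot\nabla_{q_k},\qquad
\mathcal V=-\sum_{k\ne l}\nabla\phi(q_k-q_l)\cdot\nabla_{p_k}.
\]
The upper bounds below show that every $\LL^np_{i,1}$ has finite norm. By the spectral theorem, for every polynomial $P$,
\begin{equation}\label{eq:spectral}
\int|P(i\nu)|^2\sigma_L(\dd\nu)=\frac1{\E N}\,\E\sum_j|P(\LL)p_{j,1}|^2 .
\end{equation}
We write $M_{n,L}$ for this quantity when $P(x)=x^n$.

We record Cauchy's estimates for $\phi$. Let $j\ge0$, let $\alpha$ be a multi-index and put $k=j+|\alpha|$. The function $(q\cdot q)^{-s/2}$ is holomorphic and $O(|q|^{-s})$ on the complex ball of radius $|q|/4$ about a real $q\neq0$. So for a hard potential
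\begin{equation}\label{eq:cauchyhard}
|(v\cdot\nabla)^j\partial^\alpha\phi(q)|\le C^{1+k}j!\,|\alpha|!\,|v|^j\big(|q|^{-s-k}1_{|q|\le1}+\psi(q)\big),
\end{equation}
where $\psi(q)=\sum_l(1+|q+Ll|)^{-s'}$ is a sum over Euclidean images and $s'>d$ is the least exponent in $\phi_0$. For a soft potential and $\rho'<\rho$, use a disc of radius $\rho'$ in the direction $v$ and a small polydisc in the coordinates. This gives, for all $v\in\mathbb C^d$,
\begin{equation}\label{eq:cauchysoft}
|(v\cdot\nabla)^j\partial^\alpha\phi(q)|\le C^{1+|\alpha|}j!\,|\alpha|!\,(|v|/\rho')^j\,e^{-\kappa|q|},
\end{equation}
where $C$ and $\kappa>0$ depend on $\rho'$.

Divide $\Lambda$ into unit cubes $Q$, called cells, and identify each with its centre when it appears in $\psi$. Then $\sum_Q\psi(Q-Q')\le C$. Let $N_Q$ be the number of particles in $Q$, and define the local energy
\[
W_Q=1+\sum_{i:\,q_i\in Q}\Big(1+|p_i|^2+\sum_{j\ne i}|q_i-q_j|^{-s}1_{|q_i-q_j|\le1}\Big).
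\]
The next lemma is proved in the Appendix.

\begin{lem}[Local energy and insertion]\label{lem:gibbs}
Let $\phi_0$ be hard. Then $\E e^{cW_Q}\le C$. If $S\subset\Lambda$ consists of one point, or of two points at distance at most $1$, then
\[
\E\exp\Big(-\beta\sum_{x\in S}\sum_j\phi(x-q_j)\Big)\ge c.
\]
\end{lem}

With \eqref{eq:mecke}, this gives $cL^d\le\E N\le CL^d$. The same bounds hold for soft potentials. There the exponential in \eqref{eq:mecke} is at most $1$, and for $k=1$ its mean is at least $\exp(-\beta z\int\phi_0)$ by Jensen's inequality.

\section{Bound for the tree expansion}

Expanding time derivatives over rooted trees is classical \cite{Butcher}. We use a version in which vertices stand for particles and edges for interactions.

A \emph{decorated tree} $\tau$ is a rooted tree in which each edge $e$ carries an integer $j_e\ge0$ and a multi-index $\alpha_e$. Its \emph{weight} is
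\[
w(\tau)=\prod_ej_e!\,|\alpha_e|!.
\]
A \emph{labelling} $\iota$ maps vertices to particles, and adjacent vertices to different particles. It need not be injective. For an edge $e$ from a parent $u$ to a child $u'$, put $q_e=q_{\iota(u)}-q_{\iota(u')}$ and $v_e=p_{\iota(u)}-p_{\iota(u')}$. Define
\[
F_\tau(i)=\sum_{\iota:\ \iota(\mathrm{root})=i}\ \prod_e\big[(v_e\cdot\nabla)^{j_e}\partial^{\alpha_e}\phi\big](q_e).
\]

\begin{lem}[Factorial bound]\label{lem:tree}
For $n\ge1$ there is a finite expansion $\LL^np_{i,1}=\sum_\tau c_\tau F_\tau(i)$, whose coefficients depend only on $n$ and $d$, with the following properties. Each tree has $m\ge1$ edges and satisfies
\begin{equation}\label{eq:degrees}
\sum_ej_e=n-2m+1,\qquad\sum_e|\alpha_e|=2m-1.
\end{equation}
For each $m$,
\begin{equation}\label{eq:weight}
\sum_{\tau\text{ with }m\text{ edges}}|c_\tau|\,w(\tau)\le(6d)^{m-1}(n-1)!.
\end{equation}
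The terms with $m=1$ add up to
\begin{equation}\label{eq:top}
-\sum_{j\ne i}\big((p_i-p_j)\cdot\nabla\big)^{n-1}\partial_1\phi(q_i-q_j).
\end{equation}
\end{lem}

\begin{proof}
For $n=1$ this is Newton's equation. Suppose that it holds for $n$, and let $\tau$ have $m$ edges.

By the Leibniz rule, $\mathcal DF_\tau$ is the sum over $e$ of the trees in which $j_e$ is raised by one. Their total weight is $w(\tau)\sum_e(j_e+1)=(n-m+1)w(\tau)$.

The operator $\mathcal V$ differentiates one factor $v_e$. So $\mathcal VF_\tau$ is a sum over an edge $e$ with $j_e\ge1$, one of its two endpoints, and a coordinate vector $\mathbf e_a$. The corresponding term has coefficient $\pm j_e$. Its tree is obtained by replacing $(j_e,\alpha_e)$ with $(j_e-1,\alpha_e+\mathbf e_a)$, and attaching to that endpoint a new leaf by an edge decorated with $(0,\mathbf e_a)$. These trees have $m+1$ edges. Their total weight, counted with the absolute values of the coefficients, is at most
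\[
2d\,w(\tau)\sum_e(|\alpha_e|+1)=2d(3m-1)w(\tau)\le6dm\,w(\tau).
\]
This proves \eqref{eq:degrees} and \eqref{eq:top} for $n+1$. The left side of \eqref{eq:weight} for $n+1$ is at most
\[
\big[(n-m+1)(6d)^{m-1}+6d(m-1)(6d)^{m-2}\big](n-1)!=(6d)^{m-1}n!.\qedhere
\]
\end{proof}

\begin{rem}
The exponential factor in \eqref{eq:weight} depends on the number of edges and not on $n$. This is what preserves the constant in Theorem \ref{thm:soft}.
\end{rem}

\section{Growth of the moments for hard potentials}

In this section $\phi_0$ is hard and $\gamma=\frac32+\frac1s$. We begin with the upper bound, where every tree turns out to give the same power of the local energy.

\begin{lem}[Upper bound]\label{lem:hardup}
For all $n\ge1$, $M_{n,L}\le C^nn!^{2\gamma}$.
\end{lem}

\begin{proof}
Let $\tau$ be a tree from Lemma \ref{lem:tree} with $m$ edges. Assign a cell $Q_u$ to each vertex $u$, and consider the labellings with $q_{\iota(u)}\in Q_u$ for all $u$. Put $\widehat W=\max_uW_{Q_u}\ge1$. Then $|v_e|\le2\widehat W^{1/2}$, and $|q_e|^{-1}\le\widehat W^{1/s}$. By \eqref{eq:degrees}, $\sum_e(j_e+|\alpha_e|)=n$. So \eqref{eq:cauchyhard} bounds the product over edges by
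\[
C^nw(\tau)\,\widehat W^{\frac{n-2m+1}2+\frac ns}\prod_e\big(|q_e|^{-s}1_{|q_e|\le1}+\psi(q_e)\big).
\]
Sum over the labels, from the leaves towards the root. The sum over the label of a child $u'$ of $u$ contributes at most $C\psi(Q_u-Q_{u'})\widehat W$. The sum over the label of the root contributes at most $\widehat W$. Hence, for a fixed root cell $Q$,
\[
\sum_{i:\,q_i\in Q}|F_\tau(i)|\le C^nw(\tau)\sum_{(Q_u)}\widehat W^{(\gamma-1)n+3/2}\prod_{e=(u,u')}\psi(Q_u-Q_{u'}).
\]
Lemma \ref{lem:gibbs} gives $\E\widehat W^{k}\le(m+1)(Ck)^{k}$ for $k\ge1$, and the products of $\psi$ sum to at most $C^m$. By Minkowski's inequality the left side has $L^2$ norm at most $C^nw(\tau)n!^{\gamma-1}$. Now \eqref{eq:weight} gives
\[
\E\Big(\sum_{i:\,q_i\in Q}|\LL^np_{i,1}|\Big)^2\le C^nn!^{2\gamma}.
\]
It remains to sum over the $L^d$ cells and divide by $\E N\ge cL^d$.
\end{proof}

The lower bound applies to all monic polynomials, which will give us the Lanczos coefficients as well.

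\begin{lem}[Lower bound]\label{lem:hardlow}
For all large $n$, all $L$, and all complex monic polynomials $P$ of degree $n$,
\[
\int|P(i\nu)|^2\sigma_L(\dd\nu)\ge c^nn!^{2\gamma}.
\]
\end{lem}

\begin{proof}
Let $G$ be a polynomial of degree at most $k$, $k\ge1$, in independent centred Gaussians $x_l$ of variance $1/\beta$. Let $g_l$ be its coefficient of $x_l^k$. Integration by parts gives $\E[G\,\mathrm{He}_k(\sqrt\beta x_l)]=k!\beta^{-k/2}g_l$, where $\mathrm{He}_k$ is the Hermite polynomial. By Bessel's inequality,
\[
\E|G|^2\ge k!\,\beta^{-k}\sum_l|g_l|^2 .
\]
Condition on the positions and take $G=P(\LL)p_{i,1}$, with $n\ge3$. By Lemma \ref{lem:tree}, $G$ has degree at most $n-1$ in the momenta, and its part of that degree is \eqref{eq:top}. For $j\ne i$ the coefficient of $p_{j,1}^{n-1}$ is therefore $\pm\partial_1^n\phi(q_i-q_j)$. Using \eqref{eq:spectral}, then \eqref{eq:mecke} and Lemma \ref{lem:gibbs}, we obtain
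\begin{equation}\label{eq:pair}
\int|P(i\nu)|^2\sigma_L(\dd\nu)\ge c^nn!\int_{|q|\le1}e^{-\beta\phi(q)}|\partial_1^n\phi(q)|^2\,\dd q .
\end{equation}

Let $r=n^{-1/s}$. At $q=r\mathbf e_1$ the $n$-th derivative in $q_1$ of $|q|^{-s}$ has modulus
\[
s(s+1)\cdots(s+n-1)\,r^{-s-n}\ge n!\,r^{-s-n}.
\]
That of $|q|^{-s_l}$ is at most $r^{s-s_l}$ times as large. The other periodic images contribute at most $C^nn!$. Since $r\to0$, for large $n$ we have
\[
|\partial_1^n\phi(r\mathbf e_1)|\ge\tfrac12A_0\,n!\,r^{-s-n}.
\]
Within distance $r/2$ of this point, \eqref{eq:cauchyhard} gives $|\nabla\partial_1^n\phi|\le C^nn!\,r^{-s-n-1}$ and $\phi\le Cn$. So half of the last lower bound persists on a ball of radius $c^nr$. The integral in \eqref{eq:pair} is then at least $c^nn!^2n^{2n/s}$, and $3+2/s=2\gamma$.
\end{proof}

\section{Growth of the moments for soft potentials}

In this section $\phi_0$ is soft and $K=4/(\beta\rho^2)$. Our aim is the following.

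\begin{lem}[Exact growth]\label{lem:soft}
Let $\delta>0$. For all large $n$ and all $L$,
\[
M_{n,L}\le e^{\delta n}K^nn!^3 .
\]
For all large even $n$, and all $L$ large enough depending on $n$,
\[
M_{n,L}\ge e^{-\delta n}K^nn!^3 .
\]
\end{lem}

By \eqref{eq:degrees}, an extra edge removes two velocity factors, and the relevant velocities are of order $\sqrt n$. The next lemma, proved in the Appendix, shows that the sum over the extra label costs only an arbitrarily small multiple of $n$.

\begin{lem}[Sum over labellings]\label{lem:bell}
Add one or two fixed particles to $\xi$. For all $\kappa,\eta>0$ there is $C_\eta$, independent of the added particles, such that for every rooted tree with $m\ge1$ edges,
\[
\E\sum_\iota\prod_ee^{-\kappa|q_e|}\le C_\eta(\eta m)^m,
\]
where $\iota$ runs over the labellings that send the root to the first added particle.
\end{lem}

We will use it together with the following observation. If $V\ge c\sqrt n$ and $\eta$ is small in terms of $c$ and $C$, then
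\begin{equation}\label{eq:sum}
(n-1)!\sum_{m=1}^n C^m(\eta m)^m\,V^{n-2m+1}\le n!\,V^{n+1}.
\end{equation}

\begin{proof}[Proof of the upper bound in Lemma \ref{lem:soft}]
Fix $\rho'<\rho$. Given the positions, each $v_e$ has the law of a centred Gaussian $v$ of covariance $2\beta^{-1}I$. Define $V$ by
\[
(\rho'V)^{2n}=\E|v|^{2n}=(4/\beta)^n\,\Gamma(n+d/2)/\Gamma(d/2),
\]
so that $c\sqrt n\le V\le C\sqrt n$. The square $F_\tau(i)^2$ is a sum over labellings of two copies of $\tau$ joined at the root. By H\"older's inequality, the mean of its $2(n-2m+1)$ factors $|v_e|/\rho'$ is at most $V^{2(n-2m+1)}$. Apply \eqref{eq:cauchysoft}, then \eqref{eq:mecke} with $k=1$, and Lemma \ref{lem:bell} with $2m$ edges and $\eta/2$. This gives
\[
\Big(\frac1{\E N}\,\E\sum_iF_\tau(i)^2\Big)^{1/2}\le C_\eta\,C^m(\eta m)^m\,w(\tau)\,V^{n-2m+1}.
\]
By \eqref{eq:weight} and \eqref{eq:sum},
\[
M_{n,L}\le Cn!^2V^{2n+2}\le Cn^{C}\big(4/(\beta\rho'^2)\big)^nn!^3 .
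\]
Take $\rho'$ close to $\rho$.
\end{proof}

\begin{proof}[Proof of the lower bound in Lemma \ref{lem:soft}]
Fix $\theta\in(0,1)$ and then $\varepsilon\in(0,\frac1{10})$. We use \eqref{eq:cauchysoft} with $\rho'=\rho e^{-\varepsilon/2}$. Let $n$ be large and even, and put
\[
B=n!\,\rho^{-n},\qquad t_n=(4n/\beta)^{1/2}.
\]
Add to $\xi$ the two particles
\[
a=(x+q,\ \bar p+tu/2),\qquad a'=(x,\ \bar p-tu/2),
\]
where $x\in\Lambda$, $|\bar p|\le1$, $u$ is a unit vector, and $|q|,|u-\mathbf e_1|\le e^{-3\varepsilon n}$. Let $G(t)$ be the value of $\LL^np_{i,1}$ at the particle $a$ of $\xi\cup\{a,a'\}$. By Lemma \ref{lem:tree}, $G$ is a polynomial of degree at most $n-1$, and its coefficient of $t^{n-1}$ is
\[
g=-(u\cdot\nabla)^{n-1}\partial_1\phi(q)-2^{1-n}\sum_{j\in\xi}(u\cdot\nabla)^{n-1}\partial_1\phi(x+q-q_j).
\]
We keep $x,q,\bar p,u$ fixed until the last step.

\emph{The leading coefficient.} By \eqref{eq:width}, $|\partial_1^n\phi(0)|\ge Be^{-\varepsilon n}$ once $L$ is large. By \eqref{eq:cauchysoft}, the function $(q,u)\mapsto(u\cdot\nabla)^{n-1}\partial_1\phi(q)$ and its gradient are bounded by $Be^{\varepsilon n}e^{-\kappa|q|}$ for $|u|\le1$. So the first term of $g$ has modulus at least $\frac12Be^{-\varepsilon n}$. By \eqref{eq:mecke} and Markov's inequality, with probability at least $9/10$,
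\begin{equation}\label{eq:event1}
\sum_{j\in\xi}e^{-\kappa|x-q_j|}\le C .
\end{equation}
On this event the second term of $g$ is at most $C2^{-n}Be^{\varepsilon n}$, and so
\begin{equation}\label{eq:lead}
|g|\ge Be^{-2\varepsilon n},\qquad U(\xi\cup\{a,a'\})-U(\xi)\le C .
\end{equation}

\emph{A bound at complex speeds.} Call a particle \emph{fast} if $|p|>t_n/16$. Let $\mathcal A$ be the event that $\xi$ has no fast particle within distance $n^2$ of $a$. It fails with probability at most $Cn^{2d}e^{-cn}$. Let $t\in\mathbb C$ with $|t|=t_n/4$, and split the labellings in the expansion of $G(t)$ into two classes.

If all labels lie within distance $n^2$ of $a$, then on $\mathcal A$ every $|v_e|\le t_n/4$. Put $V=t_n/(4\rho')$. By \eqref{eq:cauchysoft}, \eqref{eq:weight}, Lemma \ref{lem:bell} and \eqref{eq:sum}, these terms are bounded, uniformly in $t$, by a random variable of mean at most $Cn!V^{n+1}$.

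Otherwise $\sum_e|q_e|\ge n^2$, so that
\[
\prod_ee^{-\kappa|q_e|}\le e^{-\kappa n^2/2}\prod_ee^{-\kappa|q_e|/2}.
\]
The supremum over $t$ of the velocity factors has mean at most $(Cn)^{n/2}$ by H\"older's inequality. Using Lemma \ref{lem:bell} with $\kappa/2$, these terms contribute at most $e^{-\kappa n^2/2}(Cn)^{3n}\le1$ to the mean of $\sup_t|G(t)|$.

By Markov's inequality and the choice of $\rho'$, there is thus an event $\mathcal G\subset\mathcal A$ of probability at least $1/2$ on which \eqref{eq:event1} holds and
\begin{equation}\label{eq:circle}
\max_{|t|=t_n/4}|G(t)|\le Be^{\varepsilon n}(t_n/4)^{n-1}.
\end{equation}

\emph{Continuation to real speeds.} On $\mathcal G$ consider the polynomial
\[
f(y)=(y/t_n)^{n-1}G(t_n/y).
\]
It satisfies $f(0)=g$, and $|f|\le Be^{\varepsilon n}$ on $|y|\le4$ by \eqref{eq:circle}. Let $J=[1,1+\theta]$, and let $h=h(\theta)\in(0,1)$ be the harmonic measure of $J$ in $\{|y|<4\}\setminus J$ seen from $0$. The two-constants theorem gives
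\[
|g|\le\big(\max_J|f|\big)^h\big(Be^{\varepsilon n}\big)^{1-h}.
\]
With \eqref{eq:lead} we get $\max_J|f|\ge Be^{-3\varepsilon n/h}$. As $|f'|\le Be^{\varepsilon n}$ on $J$, half of this bound holds on a subinterval of length $\frac12e^{-4\varepsilon n/h}$. Hence
\begin{equation}\label{eq:real}
|G(t)|\ge\tfrac12Be^{-3\varepsilon n/h}\big(t_n/(1+\theta)\big)^{n-1}
\end{equation}
on a subinterval of $[t_n/(1+\theta),t_n]$ of at least the same length.

\emph{Integration over the pair.} Let $\chi_{ij}$ indicate that $j$ is the only fast particle other than $i$ within distance $n^2$ of particle $i$. Since $\sum_j\chi_{ij}\le1$,
\[
M_{n,L}\ge\frac1{\E N}\,\E\sum_{i\ne j}\chi_{ij}|\LL^np_{i,1}|^2 .
\]
Apply \eqref{eq:mecke} with $k=2$, and restrict to the pairs $(a,a')$ above with $t_n/(1+\theta)\le t\le t_n$. On $\mathcal G$, which does not depend on $t$, we have $\chi=1$, and the Boltzmann factor is at least $c$ by \eqref{eq:lead}. The Gaussian density of the two momenta is $c\,e^{-\beta|\bar p|^2-\beta t^2/4}\ge c\,e^{-n}$. Integrate first over $t$, using \eqref{eq:real}, and then over $\xi,x,q,\bar p,u$. For large $n$ we obtain
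\[
M_{n,L}\ge e^{-C_d\varepsilon n/h}\,B^2\,\frac{t_n^{2n}e^{-n}}{(1+\theta)^{2n}},
\]
where $C_d$ depends only on $d$. By Stirling's formula, $B^2t_n^{2n}e^{-n}=K^nn!^3e^{o(n)}$. Choose $\theta$ small and then $\varepsilon$ small.
\end{proof}

\section{The proof}

By Lemmas \ref{lem:hardup} and \ref{lem:soft}, each moment of $\sigma_L$ is bounded uniformly in $L$. So the family $(\sigma_L)$ is tight, and integrals of polynomials converge along any weakly convergent subsequence. Lemmas \ref{lem:hardup}, \ref{lem:hardlow} and \ref{lem:soft} therefore hold for $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Lemmas \ref{lem:hardup} and \ref{lem:hardlow} give \eqref{eq:moments}. The series \eqref{eq:taylor} diverges because $\gamma>1$. The same lemmas give \eqref{eq:lanczos}, since
\[
\sigma(\R)(b_1\cdots b_n)^2=\min\Big\{\int|P|^2\dd\sigma:\ P\text{ monic of degree }n\Big\}.
\]
By Markov's inequality, $\sigma(|\nu|>\omega)\le M_n\omega^{-2n}\le(Cn^\gamma/\omega)^{2n}$. Taking $n=\lfloor(\omega/(eC))^{1/\gamma}\rfloor$ gives the upper bound in \eqref{eq:tail}. For the lower bound take $n=\lceil C\omega^{1/\gamma}\rceil$, with $C$ so large that $\omega^{2n}\sigma(\R)\le M_n/2$. By the Cauchy--Schwarz inequality,
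\[
\tfrac12M_n\le\int_{|\nu|>\omega}\nu^{2n}\sigma(\dd\nu)\le\big(M_{2n}\,\sigma(|\nu|>\omega)\big)^{1/2}.
\]
Since $M_{2n}\le C^nM_n^2$ by \eqref{eq:moments}, we conclude that $\sigma(|\nu|>\omega)\ge c^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
We use the standard exponential Tauberian argument (compare \cite{Kasahara}). Put $X=3(\nu^2/K)^{1/3}$. We must show that $\sigma(X>x)=e^{-x+o(x)}$. By Lemma \ref{lem:soft}, for $k=3n$ with $n$ even,
\begin{equation}\label{eq:X}
\int X^k\,\dd\sigma=27^nK^{-n}M_n=k!\,e^{o(k)}.
\end{equation}
Markov's inequality with $|k-x|\le6$ gives $\sigma(X\ge x)\le e^{-x+o(x)}$.

Fix $\theta\in(0,1)$. The function $\log y-y$ has a strict maximum at $y=1$. Summing the bound just proved over unit intervals therefore shows that the region $|X-k|\ge\theta k$ contributes at most $k!\,e^{-ck}$ to \eqref{eq:X}, where $c=c(\theta)>0$. The remaining region must contribute $k!\,e^{o(k)}$, so
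\[
\sigma\big(X>(1-\theta)k\big)\ge\frac{k!\,e^{o(k)}}{((1+\theta)k)^k}\ge e^{-(1+\theta)k+o(k)}.
\]
Take $k$ to be the least multiple of $6$ with $(1-\theta)k\ge x$. Let $x\to\infty$ and then $\theta\to0$.
\end{proof}

\section{Appendix: Estimates for the Gibbs measure}

Lemma \ref{lem:gibbs} is a superstability estimate of the kind proved by Dobrushin \cite{Dobrushin} and Ruelle \cite{Ruelle}. On the torus it has a short proof by conditioning, in the manner of Dobrushin.

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Let $\Delta$ be a cell $Q_0$, or the cube of $5^d$ cells centred at $Q_0$. Let $N_\Delta$ be the number of particles in $\Delta$. Let $U_\Delta$ and $R_\Delta$ be the sums of $\phi(q)$ and of $|q|^{-s}1_{|q|\le1}$ over the pairs with at least one member in $\Delta$, where $q$ is the difference of positions. Cutting $\Delta$ into cubes of diameter $\delta\le1$ and counting the pairs inside each cube gives
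\[
R_\Delta\ge\tfrac12\delta^{-s}\big(c\,\delta^dN_\Delta^2-N_\Delta\big).
\]
As $s>d$, for every $A$ there is $C_A$ with
\begin{equation}\label{eq:super}
R_\Delta\ge AN_\Delta^2-C_AN_\Delta .
\end{equation}

Let $\pi_Q$ be the probability weights on cells proportional to $\psi(Q-Q_0)$, and put $Y=\sum_{Q\not\subset\Delta}\pi_QN_Q^2$. Since $\phi(q)\ge\frac12A_0|q|^{-s}1_{|q|\le1}-C\psi(q)$,
\[
\beta U_\Delta\ge\tfrac12\beta A_0R_\Delta-CN_\Delta^2-CN_\Delta\sum_{Q\not\subset\Delta}\pi_QN_Q
\ge\tfrac14\beta A_0R_\Delta+N_\Delta^2-CN_\Delta-\tfrac12Y.
\]
In the second step we used Young's inequality and \eqref{eq:super}. Put
\[
X_\Delta=\tfrac14\beta A_0R_\Delta+N_\Delta^2+\tfrac14\beta\sum_{i:\,q_i\in\Delta}|p_i|^2 .
\]
Fix the particles outside $\Delta$, and let $\Xi[G]=\sum_k\frac1{k!}\int Ge^{-\beta U_\Delta}\dd\lambda^{\otimes k}$, where the integral is over $k$ particles in $\Delta$. The conditional expectation of $G$ is $\Xi[G]/\Xi[1]$. The term $k=0$ and the lower bound on $U_\Delta$ give
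\begin{equation}\label{eq:Xi}
1\le\Xi[1]\le\Xi[e^{X_\Delta}]\le Ce^{Y/2}.
\end{equation}

Take $\Delta=Q_0$ and let $D=\E e^{N_Q^2}$, which does not depend on $Q$. It is finite, by the same argument with $\Delta=\Lambda$ and constants depending on $L$. By \eqref{eq:Xi} and Jensen's inequality,
\[
D\le\E e^{X_{Q_0}}\le C\,\E e^{Y/2}\le CD^{1/2}.
\]
Hence $D\le C$ and $\E e^{X_{Q_0}}\le C$. The first claim follows because $W_{Q_0}\le1+CX_{Q_0}$.

For the second claim let $Q_0$ contain a point of $S$, and let $\Delta$ be the larger cube. The conditional probability that $\Delta$ is empty is $1/\Xi[1]\ge ce^{-Y/2}$. In that case all particles are at distance at least $1$ from $S$, so $\sum_{x\in S}\sum_j\phi(x-q_j)\le CY$. The required expectation is thus at least $c\,\E e^{-CY}\ge c\,e^{-C\E Y}$, and $\E Y\le D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bell}]
Group the labellings by the partition of the $m+1$ vertices into sets with equal labels, and by the block, if any, that is sent to the second added particle. There are at most $(m+1)\mathrm{B}_{m+1}$ groups, where $\mathrm B_k$ is the Bell number.

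Within one group, identify the vertices in each block and choose a spanning tree of the resulting connected graph. Bound the factors on the other edges by $1$. The blocks labelled by particles of $\xi$ have distinct labels. By \eqref{eq:mecke} and $\phi\ge0$, the expected sum over these labels is at most the integral against $\lambda$. Integrate from the leaves of the spanning tree, bounding by $1$ the factor on the edge that leads to the second added particle. Each group then contributes at most $C^m$, where $C=1+z\int_{\R^d}e^{-\kappa|q|}\dd q$.

Finally, $\sum_k\mathrm B_kt^k/k!=\exp(e^t-1)$ gives $\mathrm B_k\le k!\,t^{-k}\exp(e^t)$ for every $t>0$. The lemma follows on taking $t$ large in terms of $\eta$.
\end{proof}

\end{document}
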